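\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\rank}{\mathrm{rank}}
\DeclareMathOperator{\Spec}{Spec}
\font\cyr=wncyr10 \newcommand{\Sha}{\hbox{\cyr X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
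\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\overline\Omega}
\newcommand{\lra}{\longrightarrow}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\begin{document}

\title{Positivity of Hodge bundles of abelian varieties over arbitrary curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

Let $A$ be an abelian variety over the function field $K$ of a projective and smooth curve $S$ over a field $k$. This paper contains the following results:
\begin{itemize}
\item[(1)] If $k$ has characteristic $p>0$ and $A$ has semi-abelian reduction, then $A$ is isogenous to an abelian variety with an ample Hodge bundle if and only if $A[p^\infty]$ has no nonzero connected direct factor, up to isogeny, over $K\bar k$.
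\item[(2)] In the same setting, the Hodge bundle decomposes after an isogeny into an ample bundle and the Hodge bundle of a connected $p$-divisible group over $S$. It can be made nef if and only if this group has constant Newton polygon.
\item[(3)] If $S$ has genus $0$ (resp.\ $1$), then, for any $k$ and any reduction type, $A$ is isogenous to the product of a constant (resp.\ isotrivial) abelian variety and one with an ample Hodge bundle.
\item[(4)] If $k$ is finite and $\End(A)\otimes\ZZ_p$ acts faithfully on the $p$-adic Tate module, then $\Sha(A)[F^\infty]$ is finite.
\end{itemize}
The starting point is the theorem of Yuan \cite{Yua1}, which is the case of (3) where $S=\PP^1_k$ and $k$ is finite. Our proofs build on the quotient process of Yuan \cite{Yua1} and R\"ossler \cite{Ros2}.

\subsection{Positivity of Hodge bundle}

Write $\CA$ for the N\'eron model of $A$ over $S$ and $e$ for its identity section. The \emph{Hodge bundle} and the \emph{height} of $A$ are
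$$\OO_A=e^*\Omega^1_{\CA/S},\qquad h(A)=\deg\OO_A .$$
In characteristic $0$, the Hodge bundle is nef and depends only on the isogeny class of $A$. Both properties fail in characteristic $p$, by the example of Moret-Bailly \cite{MB1}. This raises the question of how positive the bundle can be made within an isogeny class.

For $K=k(t)$ with $k$ finite, Yuan \cite[Thm.\ 1.1]{Yua1} showed that constant factors are the only obstruction to ampleness, and he expected the same over every curve and every field. Further obstructions have been found since. In the published version \cite[Thm.\ 3.9]{Yua2}, Yuan proved that an abelian variety of $p$-rank $0$ with trivial trace and semi-abelian reduction over a global function field never has an ample Hodge bundle. Cheng showed that the Hodge bundle of a non-isotrivial family of $p$-rank $0$ is not even nef (see \cite{Che1} and \cite[Thm.\ 1.10]{Che2}). An ordinary counterexample comes from the construction of Helm \cite{Hel}.

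On the positive side, R\"ossler \cite[Thm.\ 1.2]{Ros1} proved nefness for ordinary abelian varieties, and ampleness if in addition some fiber has $p$-rank $0$. Cheng \cite[Thms.\ 1.10, 1.14]{Che2} obtained a version for principally polarized almost ordinary abelian varieties, and proved ampleness for ordinary ones with maximal monodromy on the \'etale $p$-torsion.

Our main theorem identifies the obstruction, with no condition on the curve, the constant field or the Newton polygon. Put $T_pA=\varprojlim A[p^n](\bar K)$.

\begin{thm}\label{main}
Let $S$ be a projective and smooth curve over any field $k$ of characteristic $p>0$, and let $A$ be an abelian variety over $K=k(S)$. Consider the conditions:
\begin{itemize}
\item[(a)] $A$ is isogenous to an abelian variety over $K$ with an ample Hodge bundle.
\item[(b)] Over $K\bar k$, the $p$-divisible group $A[p^\infty]$ is not isogenous to a product $H\times H'$ with $H$ connected and nonzero.
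\end{itemize}
Then (b) implies (a), and the two are equivalent if $A$ has everywhere semi-abelian reduction. If $k$ is finite, then (b) is equivalent to:
\begin{itemize}
\item[(c)] The ring $\End(A)\otimes\ZZ_p$ acts faithfully on $T_pA$.
\end{itemize}
\end{thm}

For example, let $k$ be finite and let $A$ have semi-abelian reduction and $\End(A)=\ZZ$. Then (a) holds if and only if the $p$-rank of $A$ is positive. The isogeny is needed even for ordinary abelian varieties with full symplectic monodromy, by \cite[Thm.\ 1.12]{Che2}.

Condition (c) is the one in Ambrosi's criterion \cite{Amb} for the finite generation of $A(K^{\rm per})$. R\"ossler \cite[Thm.\ 1.1]{Ros1} derives this finite generation from ampleness, so for finite $k$ the necessity of (c) is essentially contained in those two papers. The main point here is the sufficiency.

\subsection{The non-ample part}

Assume that $k$ has characteristic $p$. Consider all homomorphisms $\CH\to\CA$, where $\CH$ is a $p$-divisible group over $S$ with connected fibers. The images of their generic fibers are $p$-divisible subgroups of $A[p^\infty]$. This family is closed under sums, so it has a largest member
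$$H_A\subset A[p^\infty].$$
We will see that $H_A$ extends uniquely to a $p$-divisible group $\CH_A$ over $S$. It plays the role of the constant factor in Yuan's theorem, and of the unitary summand in Fujita's decomposition over $\mathbb C$ (cf.\ \cite{CD}).

\begin{thm}\label{structure}
In the setting of Theorem \ref{main}, assume that $A$ has everywhere semi-abelian reduction.
\begin{itemize}
\item[(1)] For any $p$-divisible group $\CH$ over $S$ isogenous to $\CH_A$, there is a purely inseparable isogeny $A\to B$ such that
$$\OO_B\simeq\CE\oplus\OO_\CH$$
with $\CE$ ample.
\item[(2)] $A$ is isogenous to an abelian variety with an ample Hodge bundle if and only if $H_A=0$.
\item[(3)] $A$ is isogenous to an abelian variety with a nef Hodge bundle if and only if $\CH_A$ has constant Newton polygon over $S$.
\item[(4)] If $k$ is algebraically closed, then $H_A$ is the largest connected $p$-divisible subgroup of $A[p^\infty]$ which is a direct factor up to isogeny.
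\end{itemize}
\end{thm}

\subsection{Curves of small genus}

The next theorem determines all function fields over which Yuan's statement holds as it stands. An abelian scheme over $S$ is called \emph{isotrivial} if it becomes constant over a finite \'etale cover.

\begin{thm}\label{small}
Let $S$ be a projective and smooth curve of genus $g$ over a field $k$ of any characteristic, and let $K=k(S)$.
\begin{itemize}
\item[(1)] If $g=0$, every abelian variety over $K$ is isogenous to $B\times C_K$, where $\OO_B$ is ample and $C$ is an abelian variety over $k$.
\item[(2)] If $g=1$, every abelian variety over $K$ is isogenous to $B\times C$, where $\OO_B$ is ample and $C$ is the generic fiber of an isotrivial abelian scheme over $S$.
\item[(3)] If $g\geq1$, the conclusion of (1) fails for some abelian variety over $K$.
\end{itemize}
\end{thm}

In characteristic $0$ this follows quickly from known results, and we include that case for completeness. The following examples show that the hypotheses on the genus and on the reduction cannot be dropped.

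\begin{pro}\label{examples}
Let $k=\overline\FF_p$.
\begin{itemize}
\item[(1)] If $p\geq5$ and $S$ is any hyperelliptic curve of genus at least $2$, there is an abelian variety over $K$ with everywhere good reduction which is not isogenous to one with a nef Hodge bundle. In particular, the conclusion of Theorem \ref{small}(2) fails for $S$.
\item[(2)] If $p\geq3$, there is an elliptic curve over $k(t)$ which satisfies (a) but not (b).
\item[(3)] If $p\geq3$, there are a curve $S$ and an abelian variety $A$ over $k(S)$ with $H_A=0$ which is not isogenous to one with a nef Hodge bundle.
\end{itemize}
\end{pro}

We leave two questions open. If $g\geq2$ and the reduction is not semi-abelian, then (b) is sufficient for (a) and $H_A=0$ is necessary, but we have no condition which is both. We also do not know whether the conclusion of Theorem \ref{small}(2) fails for every curve of genus at least $2$.

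\subsection{Partial finiteness of Tate--Shafarevich group}

For finite $k$, let $\Sha(A)[F^\infty]$ be the union of the kernels of the maps $\Sha(A)\to\Sha(A^{(p^n)})$ induced by Frobenius. Yuan \cite[Cor.\ 1.4]{Yua1} proved that it is finite for elliptic curves, for semi-abelian reduction over $\PP^1_k$, and for ordinary abelian varieties with a good fiber of $p$-rank $0$. Theorem \ref{main} lets us apply his method much more widely.

\begin{cor}\label{sha}
Let $A$ be an abelian variety over a global function field. If $A$ satisfies (c), then $\Sha(A)[F^\infty]$ is finite. This holds in particular if $\End(A)=\ZZ$ and $A$ has positive $p$-rank.
\end{cor}

\subsection{Idea of proofs}

\subsubsection*{Positivity of Hodge bundle}

The process of Yuan and R\"ossler divides $\CA$ by the subgroup of height one attached to the non-negative part of $\Lie(\CA)$. It is controlled by the fact that the height does not increase. In genus at least $2$, Frobenius can destabilize a bundle. The non-negative part then need not be a $p$-Lie subalgebra, and its vanishing does not imply ampleness.

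We therefore allow the height to increase. As long as $\Lie(\CA)$ is not very negative, it has a $p$-Lie subalgebra whose slopes are at least $-C$, for a constant $C$ independent of the step. If dividing by such subalgebras never stops, we get an infinite chain of subgroup schemes with slopes at least $-C$. The key point, Proposition \ref{extract}, is that such a lower bound already produces a connected $p$-divisible group over the whole of $S$. Conversely, such a group obstructs ampleness, because the coordinate rings of its torsion subgroups have degree $0$.

\subsubsection*{Direct factors}

After an isogeny, the quotients $A/H_A[p^n]$ all have the same height. Over a finite field, the argument of Tate and Zarhin then gives an element of $\End(A)\otimes\ZZ_p$ which kills $T_pA$. Over an algebraically closed field, the quotients only form a bounded family. We show that the $p$-divisible group splits at a generic limit of this family, and then specialize the splitting.

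\subsubsection*{Small genus}

For $g\leq1$, the group $\CH_A$ has constant Newton polygon. If it is nonzero, it receives a nonzero map from a constant $p$-divisible group over an \'etale cover. This forces the group scheme of sections of $\CA$ to have positive dimension, which gives a nonzero trace.

\subsection{Notation and terminology}

Curves are geometrically connected, and $g$ is the genus of $S$. Unless stated otherwise, $k$ has characteristic $p>0$. We write $F_S$ for the absolute Frobenius of $S$ and $F$ for a relative Frobenius morphism.

\subsubsection*{Group schemes}

All groups are commutative. Sums, intersections and quotients are taken as fppf sheaves. Script letters denote groups over $S$, and the corresponding roman letters denote their generic fibers.

An \emph{infinitesimal group} is a finite and flat group scheme $\CG$ over $S$ with connected generic fiber. Its order is written $p^{\ell(\CG)}$, and $\CO_\CG$ is viewed as a vector bundle on $S$. Its augmentation ideal is nilpotent. A $p$-divisible group $\CH$ over $S$ is \emph{connected} if every $\CH[p^n]$ is infinitesimal.

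By \cite[VII$_A$, \S7]{SGA3}, the functor $\Lie$ is an exact equivalence from infinitesimal groups killed by $F$ (those of \emph{height one}) to locally free commutative $p$-Lie algebras. The latter are vector bundles $\fg$ with a linear map $F_S^*\fg\to\fg$. Flat closed subgroups correspond to saturated subalgebras.

A \emph{smooth model} of $A$ is a smooth and separated group scheme of finite type over $S$ with generic fiber $A$. Let $\CX$ be a smooth model or a $p$-divisible group. Then $\CX[F^n]$ is infinitesimal, and $\OO_\CX$ is the dual of $\Lie(\CX)=\Lie(\CX[F])$. A finite connected subgroup of $X$ lies in some $X[F^n]$, so its closure in $\CX$ is infinitesimal. The quotient of a smooth model by an infinitesimal subgroup is a smooth model \cite[Thm.\ 4.C]{Ana}. A semi-abelian model is the identity component $\CA^0$ of the N\'eron model \cite[\S7.4, Prop.\ 3]{BLR}. In particular, for semi-abelian reduction, $\OO_A$ commutes with base change.

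\subsubsection*{Vector bundles}

We write $\mu$, $\mu_{\min}$ and $\mu_{\max}$ for the slope and the extreme Harder--Narasimhan slopes. They are unchanged by extension of $k$. The zero bundle counts as ample. Extensions, tensor products and symmetric powers of nef bundles are nef \cite{Bar}. If $\CE\to\CE'$ is generically surjective, then ampleness, nefness and lower bounds for $\mu_{\min}$ pass from $\CE$ to $\CE'$.

\section{Positivity of Hodge bundle}\label{section positivity}

In this section we prove parts (1)--(3) of Theorem \ref{structure}.

\subsection{Degrees of infinitesimal groups}

\subsubsection*{Slopes and Frobenius}

We need the following standard estimate.

\begin{lem}\label{slopes}
For a nonzero vector bundle $\CE$ on $S$ and $n\geq0$,
$$\mu_{\min}(F_S^{n*}\CE)\geq p^n(\mu_{\min}(\CE)-2g).$$
If $\mu_{\min}(\CE)>2g$, then $\CE$ is ample.
\end{lem}

\begin{proof}
We may assume $k=\bar k$. Choose a line bundle $\CL$ with $2g-1<\mu_{\min}(\CE)-\deg\CL\leq2g$. By Serre duality, $H^1(S,\CE\otimes\CL^{-1}(-x))=0$ for all $x\in S(k)$. Hence $\CE$ is a quotient of a direct sum of copies of $\CL$, and both assertions follow.
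\end{proof}

\subsubsection*{The degree}

Define the \emph{degree} of an infinitesimal group by
$$\deg\CG=-\frac{2}{p-1}\,\mu(\CO_\CG).$$
For related slope formalisms, see \cite{Ros2} in height one and \cite{Far} over valuation rings.

\begin{lem}\label{degree}
\begin{itemize}
\item[(1)] The degree is additive in short exact sequences, and $\deg\CG^{(p)}=p\deg\CG$.
\item[(2)] If $\CG\to\CG'$ is an isomorphism on generic fibers, then $\deg\CG\leq\deg\CG'$. Equality holds only if the map is an isomorphism.
\item[(3)] If $\CG$ has height one, then $\deg\CG=\deg\Lie(\CG)$. In general, $\deg\CG\in\ZZ$.
\end{itemize}
\end{lem}

\begin{proof}
Let $0\to\CG'\to\CG\to\CG''\to0$ be exact, and let $\CJ$ be the augmentation ideal of $\CG''$. By flatness,
$$\CJ^i\CO_\CG/\CJ^{i+1}\CO_\CG\simeq(\CJ^i/\CJ^{i+1})\otimes_{\CO_S}\CO_{\CG'}.$$
Thus $\CO_\CG$ has the same rank and degree as $\CO_{\CG''}\otimes\CO_{\CG'}$. Together with $\CO_{\CG^{(p)}}=F_S^*\CO_\CG$, this gives (1). Part (2) holds because $\CO_{\CG'}\to\CO_\CG$ is an injection of bundles of equal rank.

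Let $\CG$ have height one. The graded ring of $\CO_\CG$ for the augmentation ideal is the symmetric algebra of $\Lie(\CG)^\vee$ modulo $p$-th powers of linear forms. Filter $\Lie(\CG)^\vee$ with line bundle quotients $\CL_1,\dots,\CL_r$. Then $\CO_\CG$ has a filtration with quotients $\bigotimes_i\CL_i^{a_i}$, where $0\leq a_i<p$. Its slope is $\frac{p-1}2\sum_i\deg\CL_i$, as required. For general $\CG$, the closures of the $G[F^i]$ form a filtration with quotients of height one.
\end{proof}

The next formula is proved in \cite[\S2.3]{Yua1} for subgroups of height one of smooth group schemes; see also \cite{Ros2}.

\begin{lem}\label{height}
Let $\CX$ be a smooth model or a $p$-divisible group, and let $\CG\subset\CX$ be an infinitesimal subgroup. Then
$$\deg\OO_{\CX/\CG}=\deg\OO_\CX-(p-1)\deg\CG.$$
In particular, $\deg\CH[p^n]=0$ for every connected $p$-divisible group $\CH$ over $S$.
\end{lem}

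\begin{proof}
Put $\CY=\CX/\CG$. The kernel of $\CX\to\CY^{(p)}$ is an extension of $\CY[F]$ by $\CG$, and also of $\CG^{(p)}$ by $\CX[F]$. Now apply Lemma \ref{degree}. For the last assertion, use $\CH/\CH[p^n]\simeq\CH$.
\end{proof}

\subsubsection*{Bounded groups}

Let $C\geq0$. We call an infinitesimal group \emph{$C$-bounded} if each of its flat quotients $\CQ$ satisfies $\deg\CQ\geq-C\,\ell(\CQ)$.

\begin{lem}\label{bounded}
\begin{itemize}
\item[(1)] If $\CG\to\CG'$ is surjective on generic fibers and $\CG$ is $C$-bounded, then so is $\CG'$.
\item[(2)] An extension of $C$-bounded groups is $C$-bounded.
\item[(3)] A group $\CG$ of height one with $\mu_{\min}(\Lie(\CG))\geq-C$ is $C$-bounded.
\item[(4)] For a connected $p$-divisible group $\CH$ over $S$, there is $C$ such that every $\CH[p^n]$ is $C$-bounded.
\end{itemize}
\end{lem}

\begin{proof}
For (1), let $\CQ$ be a flat quotient of $\CG'$, and let $\CN\subset\CG$ be the closure of $\ker(G\to Q)$. Apply Lemma \ref{degree}(2) to $\CG/\CN\to\CQ$.

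For (2), let $\CQ$ be a flat quotient of an extension of $\CG''$ by $\CG'$, and let $\CQ'\subset\CQ$ be the closure of the image of $G'$. Apply (1) to $\CG'\to\CQ'$ and $\CG''\to\CQ/\CQ'$, and add the degrees.

Part (3) follows from Lemma \ref{degree}(3). By (2) and (3), the group $\CH[p]$ is $C$-bounded for some $C$. Since $\CH[p^n]$ is a successive extension of copies of $\CH[p]$, we get (4).
\end{proof}

\subsection{Connected $p$-divisible groups}

\subsubsection*{Their Hodge bundles}

We will use two known theorems.

\begin{thm}[de Jong {\cite[Cor.\ 1.2]{Jon}}]\label{dejong}
Over a discrete valuation ring of characteristic $p$, every homomorphism between the generic fibers of two $p$-divisible groups extends uniquely. Consequently the same is true over $S$.
\end{thm}

\begin{thm}[Oort--Zink {\cite[Thm.\ 2.1, \S3]{OZ}}]\label{oz}
Let $\CX$ be a $p$-divisible group with constant Newton polygon over a normal integral noetherian $\FF_p$-scheme $Z$.
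\begin{itemize}
\item[(1)] $\CX$ is isogenous to a group with a filtration by $p$-divisible subgroups whose quotients $\CY_i$ satisfy $\CY_i\simeq\CY_i^{(q)}$, for some power $q>1$ of $p$.
\item[(2)] Suppose $Z=\Spec\kappa[[u]]$ with $\kappa$ algebraically closed. Over the perfect closure of $\kappa[[u]]$, the group $\CX$ is isogenous to the base change of a $p$-divisible group over $\kappa$.
\end{itemize}
\end{thm}

The following is the source of all obstructions in this paper. For abelian schemes of $p$-rank $0$, the assertion on the degree is the result of Cheng recalled in the introduction.

\begin{pro}\label{obstruction}
Let $\CH$ be a connected $p$-divisible group over $S$.
\begin{itemize}
\item[(1)] If $\OO_\CH$ is nef, then it has degree $0$ and $\CH$ has constant Newton polygon. In particular, $\OO_\CH$ is ample only if $\CH=0$.
\item[(2)] If $\CH$ has constant Newton polygon, then it is isogenous to a $p$-divisible group with a nef Hodge bundle.
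\end{itemize}
\end{pro}

\begin{proof}
A coherent quotient of a nef bundle has non-negative degree, and it is locally free if the degree is $0$. We apply this twice.

Let $\CJ$ be the augmentation ideal of $\CG=\CH[p^a]$, where $a\geq1$. Then $\CJ/\CJ^2=\OO_\CH$, and $\CJ^i/\CJ^{i+1}$ is a quotient of the nef bundle $\mathrm{Sym}^i\OO_\CH$. The degrees of these quotients add up to $\deg\CO_\CG$, which is $0$ by Lemma \ref{height}. Hence each of them is a nef bundle of degree $0$. Thus $\deg\OO_\CH=0$, and $\CJ$ and $\CO_\CG$ are nef.

The coordinate ring of $\CH[p^a]\cap\CH[F^b]$ is the cokernel of
$$F_S^{b*}\CJ\otimes\CO_\CG\lra\CO_\CG,\qquad x\otimes y\longmapsto x^{p^b}y.$$
The source is nef, so the cokernel has degree at most $0$. It is therefore locally free. Thus the order of $\CH_s[p^a]\cap\CH_s[F^b]$ does not depend on the geometric point $s$ of $S$.

These orders determine the Newton polygon. Let $M$ be the contravariant Dieudonn\'e module of $\CH_s$, with slopes $\lambda_1,\dots,\lambda_h$. Then
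$$\lim_{n\to\infty}\frac1n\,\mathrm{length}\big(M/(p^{an}M+F^{bn}M)\big)=\sum_i\min(a,b\lambda_i).$$
Indeed, a change of lattice changes the length by a bounded amount, and the formula is clear for a direct sum of standard isoclinic lattices. The function $x\mapsto\sum_i\min(x,\lambda_i)$ determines the $\lambda_i$. This proves (1).

For (2), apply Theorem \ref{oz}(1). Each $\OO_{\CY_i}$ is isomorphic to one of its Frobenius pull-backs. By \cite{LS}, it becomes trivial on a finite \'etale cover of $S_{\bar k}$, so it is nef. A successive extension of these bundles is nef.
\end{proof}

\subsubsection*{Construction from bounded groups}

An \emph{increasing system} is a sequence of infinitesimal groups related by closed immersions. The next lemma follows the proof of Tate \cite[Prop.\ 12]{Tat2}, with the degree supplying the stabilization.

\begin{lem}\label{stable}
Let $0=\CI_0\subset\CI_1\subset\cdots$ be an increasing system of $C$-bounded groups. Assume that $pI_{n+1}=I_n$ for all $n\geq0$, and that the order of $I_n[p]$ is bounded. Then for large $m$,
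$$\CH=\varinjlim_n\CI_{m+n}/\CI_m$$
is a connected $p$-divisible group over $S$. Multiplication by $p^m$ induces a homomorphism $\CH\to\varinjlim\CI_n$, whose generic fiber is surjective with finite kernel.
\end{lem}

\begin{proof}
Put $\CQ_n=\CI_{n+1}/\CI_n$. By flatness, multiplication by $p$ maps $\CI_{n+1}$ into $\CI_n$. It induces maps $\CQ_{n+1}\to\CQ_n$ which are surjective on generic fibers. The numbers $\ell(\CQ_n)=\ell(I_{n+1}[p])$ are bounded, so for large $n$ these maps are isomorphisms on generic fibers.

From that point on, the integers $\deg\CQ_n$ do not increase, and they are bounded below by $-C\ell(\CQ_n)$. By Lemma \ref{degree}(2), there is $m$ such that $\CQ_{n+1}\to\CQ_n$ is an isomorphism for all $n\geq m$.

Put $\CH_n=\CI_{m+n}/\CI_m$. Then $\ell(\CH_n)=n\,\ell(\CQ_m)$, and multiplication by $p^n$ on $\CH_{n+1}$ factors as
$$\CH_{n+1}\twoheadrightarrow\CQ_{m+n}\simeq\CQ_m=\CH_1\hookrightarrow\CH_{n+1}.$$
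Its kernel is $\CH_n$, so the $\CH_n$ form a $p$-divisible group. The last assertion follows from $p^mI_{m+n}=I_n$.
\end{proof}

\begin{pro}\label{extract}
Let $\CX_1\subset\CX_2\subset\cdots$ be an increasing system of $C$-bounded groups, and let $\CX=\varinjlim\CX_n$. Assume that the order of $X_n$ is unbounded and the order of $X_n[p]$ is bounded. Then there are a connected $p$-divisible group $\CH$ over $S$ and a homomorphism $\CH\to\CX$ which is nonzero on generic fibers.
\end{pro}

\begin{proof}
Call a finite subgroup of $X$ $C$-bounded if its closure in $\CX_n$, for large $n$, is $C$-bounded. By Lemma \ref{bounded}, this property is preserved by sums and by multiplication by $p$. Since $X[p^m]$ is finite, it has a largest $C$-bounded subgroup $R_m$. We have
$$R_0=0,\qquad R_m\subset R_{m+1},\qquad pR_{m+1}\subset R_m,\qquad\bigcup_mR_m=X.$$
For fixed $n$, the finite groups $p^jR_{n+j}$ decrease with $j$. Let $I_n$ be their eventual value. Then $I_n$ is $C$-bounded, and
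$$I_0=0,\qquad I_n\subset I_{n+1},\qquad pI_{n+1}=I_n.$$

Suppose $I_1=0$. Then $R_{j+1}\subset X[p^j]$ for all large $j$, and so $R_{j+1}=R_j$ by maximality. This makes $X$ finite, contrary to the assumption. Hence $I_1\neq0$, and Lemma \ref{stable} applied to the closures of the $I_n$ gives the result.
\end{proof}

\subsubsection*{The group $\CH_A$}

Here the reduction of $A$ is arbitrary. By the N\'eron mapping property, a homomorphism $A\to B$ maps $H_A$ into $H_B$. Hence an isogeny $A\to B$ induces an isogeny $H_A\to H_B$. The same property shows that the condition $H_A\neq0$ is preserved by extension of $k$ and by finite covers of $S$.

\begin{lem}\label{model}
\begin{itemize}
\item[(1)] $H_A$ extends uniquely to a $p$-divisible group $\CH_A$ over $S$, and its inclusion in $A$ extends to a homomorphism $\CH_A\to\CA$.
\item[(2)] Let $\CH$ be isogenous to $\CH_A$. There are an infinitesimal subgroup $\CN\subset\CA^0$ and an embedding $\CH\hookrightarrow\CA^0/\CN$ whose generic fiber has image $H_{A/N}$.
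\end{itemize}
\end{lem}

\begin{proof}
Choose $f:\CH'\to\CA$, with $\CH'$ connected, whose generic fiber has image $H_A$. Let $\CI_n$ be the closure of $f(H'[p^n])$ in $\CA^0$. By Lemma \ref{bounded}(1) and (4), Lemma \ref{stable} applies. It gives a $p$-divisible group $\CH''\subset\CA^0/\CI_m$ with generic fiber $H_A/I_m$, and a map $p^m:\CH''\to\CA$.

Dividing $\CH''$ by the closure of the generic kernel of this map gives (1); uniqueness follows from Theorem \ref{dejong}. For (2), choose an isogeny $\CH''\to\CH$ and divide $\CA^0/\CI_m$ by its kernel.
\end{proof}

\begin{cor}\label{necessary}
If $A$ is isogenous to an abelian variety with an ample (resp.\ nef) Hodge bundle, then $H_A=0$ (resp.\ $\CH_A$ has constant Newton polygon).
\end{cor}

\begin{proof}
The conclusions are invariant under isogeny, so we may assume that $\OO_A$ is ample (resp.\ nef). The map $\OO_A\to\OO_{\CH_A}$ is generically surjective. Apply Proposition \ref{obstruction}(1).
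\end{proof}

\subsection{The quotient process}

\subsubsection*{Subalgebras of bounded slope}

\begin{lem}\label{subalgebra}
Let $c\geq0$, and let $\fg\neq0$ be a locally free commutative $p$-Lie algebra of rank at most $d$ with $\mu_{\max}(\fg)\geq-c$. Let $\fh$ be the smallest saturated subalgebra containing the maximal destabilizing subbundle of $\fg$. Then
$$\mu_{\min}(\fh)\geq-p^d(c+2g).$$
\end{lem}

\begin{proof}
Let $W$ be the maximal destabilizing subbundle, so that $\mu_{\min}(W)\geq-c$. Let $W_i$ be the image of $F_S^{i*}W$ under the $i$-th iterate of the $p$-th power map. The rank of $W_0+\dots+W_i$ grows strictly until the generic fiber of this sum is a subalgebra. The saturation of the sum is then a subalgebra too. Hence $\bigoplus_{i<d}F_S^{i*}W\to\fh$ is generically surjective, and we conclude by Lemma \ref{slopes}.
\end{proof}

\subsubsection*{Termination}

\begin{pro}\label{process}
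Assume that $A$ has everywhere semi-abelian reduction. Let $\CH$ be isogenous to $\CH_A$, and let $c\geq0$. There are a finite connected subgroup $G\subset A$ and an exact sequence
$$0\lra\CE\lra\OO_{A/G}\lra\OO_\CH\lra0$$
with $\CE=0$ or $\mu_{\min}(\CE)>c$. If $H_A=0$, then $G$ can be chosen stable under all automorphisms of $\CA$ lying over automorphisms of the scheme $S$.
\end{pro}

\begin{proof}
Put $C=p^{\dim A}(c+2g)$. Let $\CA_0=\CA^0/\CN$ be as in Lemma \ref{model}(2), taking $\CN=0$ if $H_A=0$. We construct semi-abelian schemes $\CA_n$, each with an embedding $\CH\subset\CA_n$.

Given $\CA_n$, put
$$\fg_n=\Lie(\CA_n)/\Lie(\CH)=\Lie(\CA_n[F]/\CH[F]).$$
If $\fg_n=0$ or $\mu_{\max}(\fg_n)<-c$, we stop and take $A/G=A_n$ and $\CE=\fg_n^\vee$. Otherwise, Lemmas \ref{subalgebra} and \ref{bounded}(3) give a flat subgroup $\CH[F]\subset\CM_n\subset\CA_n[F]$ such that $\CM_n/\CH[F]$ is nonzero and $C$-bounded. Define
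$$\CN_n=\CM_n+\CH[p],\qquad\CA_{n+1}=\CA_n/\CN_n.$$
Since $\CM_n\cap\CH=\CH[F]$, the sheaf $\CN_n$ is an extension of $\CM_n/\CH[F]$ by $\CH[p]$. It is therefore an infinitesimal subgroup, and $\CN_n\cap\CH=\CH[p]$. Thus $\CA_{n+1}$ is semi-abelian and contains $\CH/\CH[p]\simeq\CH$.

Suppose that the process never stops. Consider
$$\CX_n=\ker(\CA_0/\CH\to\CA_n/\CH)=\ker(\CA_0\to\CA_n)/\CH[p^n].$$
These form an increasing system with $\CX_{n+1}/\CX_n\simeq\CM_n/\CH[F]$. So they are $C$-bounded, and their orders are unbounded. Their generic fibers lie in the $p$-divisible group $A_0[p^\infty]/H$, so the order of $X_n[p]$ is bounded.

Proposition \ref{extract} gives a connected $p$-divisible group $\CH'$ over $S$ and a map $\CH'\to\CA_0/\CH$ which is nonzero on generic fibers. The fiber product
$$\CH''=\CA_0\times_{\CA_0/\CH}\CH'$$
is an extension of $\CH'$ by $\CH$, hence a connected $p$-divisible group over $S$. The image of $H''$ in $A_0$ is not contained in $H=H_{A_0}$. This contradicts the definition of $H_{A_0}$.

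If $H_A=0$, the construction involves no choices, which gives the last assertion.
\end{proof}

\subsubsection*{Proof of Theorem \ref{structure}(1)--(3)}

Apply Proposition \ref{process} with $c\geq2g$. If $\CH\neq0$, require also $c\geq\mu_{\max}(\OO_\CH)+2g-2$. Then $\CE$ is ample by Lemma \ref{slopes}. The sequence splits, since
$$\mathrm{Ext}^1(\OO_\CH,\CE)^\vee=\Hom(\CE,\OO_\CH\otimes\Omega^1_{S/k})=0.$$
This proves (1). The ``if'' parts of (2) and (3) follow from (1) and Proposition \ref{obstruction}(2). The ``only if'' parts are Corollary \ref{necessary}.

\section{Connected direct factors}

In this section we describe $H_A$ in terms of the generic fiber alone. We prove Theorem \ref{structure}(4), and then Theorem \ref{main} and Corollary \ref{sha}.

\subsection{Control by heights}\label{section heights}

\subsubsection*{A bounded family}

Assume that $A$ has everywhere semi-abelian reduction, and let $\CH\subset\CA^0$ be a connected $p$-divisible subgroup. Assume also that $A[N]$ and $\mu_N$ are constant over $K$, for some $N\geq3$ prime to $p$. Put
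$$A_n=A/H[p^n],\qquad P_n=(A_n\times A_n^t)^4,$$
where $t$ denotes the dual. Lemma \ref{height} gives $h(A_n)=h(A)$. The height is invariant under duality \cite[IX, Lem.\ 2.4]{MB2}, so $h(P_n)=8h(A)$.

By Zarhin's trick \cite[IX, Lem.\ 1.1]{MB2}, $P_n$ has a principal polarization. With a symplectic level $N$ structure, it defines a morphism
$$\phi_n:S\lra M^*.$$
Here $M$ is the Siegel moduli scheme of level $N$ over $k$, for abelian varieties of dimension $8\dim A$, and $M^*$ is its minimal compactification. The Hodge line bundle $\lambda$ is ample on $M^*$, and $\deg\phi_n^*\lambda=h(P_n)$ \cite[V, \S2]{FC}. Hence the $\phi_n$ are $k$-points of a single scheme $\mathbf M$ of finite type over $k$, which parametrizes the morphisms $S\to M^*$ of degree $8h(A)$.

\subsubsection*{Finite constant fields}

\begin{lem}\label{invariance}
Condition (c) is invariant under isogeny and under finite Galois extension of $K$. If it fails, then (b) fails.
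\end{lem}

\begin{proof}
Condition (c) says that the kernel of $\End(A)\otimes\QQ_p\to\End(T_pA\otimes\QQ)$ is zero, and this is invariant under isogeny. The kernel is a two-sided ideal in a semisimple algebra, so it is generated by a unique central idempotent. Over a finite Galois extension, this idempotent is Galois invariant by uniqueness, so it comes from $K$. If it is nonzero, it cuts out a nonzero connected direct factor of $A[p^\infty]$ up to isogeny.
\end{proof}

The next proof is a variant of the argument of Tate \cite{Tat1}.

\begin{pro}\label{finite}
Let $k$ be finite, and let $A$ have everywhere semi-abelian reduction. If $H_A\neq0$, then (c) fails.
\end{pro}

\begin{proof}
By Lemmas \ref{model}(2) and \ref{invariance}, we may assume that we are in the situation above, with $\CH\neq0$. The set $\mathbf M(k)$ is finite, and an abelian variety has only finitely many abelian subvarieties up to isomorphism \cite{LOZ}. So the $A_n$ fall into finitely many isomorphism classes. After replacing $A$ by one of them, we have isomorphisms $v_n:A\to A_n$ for infinitely many $n$.

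Let $\pi_n:A\to A_n$ be the quotient map. Define $\rho_n:A_n\to A$ by $\rho_n\pi_n=p^n$, and put $u_n=\rho_nv_n\in\End(A)$. The map $\rho_n$ is injective on $H/H[p^n]$, so $u_n$ is not divisible by $p$. The map $\pi_n$ is bijective on $\bar K$-points, so $u_n(T_pA)=p^nT_pA$. Any limit point of the $u_n$ in $\End(A)\otimes\ZZ_p$ is therefore nonzero and kills $T_pA$.
\end{proof}

\subsection{Splitting $p$-divisible groups}

Over finite constant fields, splitting results like the next one follow from the semisimplicity theorem of P\'al \cite{Pal}. We need arbitrary algebraically closed constant fields.

We use the following rigidity property. By the Dieudonn\'e--Manin classification, homomorphisms of $p$-divisible groups do not change under an extension of algebraically closed fields. Looking at the matrix coefficients of the maps on coordinate rings, we obtain:
\begin{itemize}
\item[(R)] For $p$-divisible groups $X,Y$ over a field $L$ and any extension $L'/L$, every homomorphism $X_{L'}\to Y_{L'}$ is defined over the algebraic closure of $L$ in $L'$.
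\end{itemize}

We also note that a $p$-divisible subgroup which becomes a direct factor up to isogeny over a finite Galois extension is already one. Indeed, one can average a retraction over the Galois group.

\begin{pro}\label{split}
Let $k$ be algebraically closed, let $A$ have everywhere semi-abelian reduction, and let $\CH\subset\CA^0$ be a connected $p$-divisible subgroup. Then $H$ is a direct factor of $A[p^\infty]$ up to isogeny.
\end{pro}

\begin{proof}
After a finite Galois extension of $K$, we are in the situation of \S\ref{section heights}. Put
$$Q=A[p^\infty]/H,\qquad X=(H\times Q\times H^t\times Q^t)^4.$$
The group $A_n[p^\infty]$ is an extension of $Q$ by $H/H[p^n]\simeq H$. Its subgroup $A[p^n]/H[p^n]$ maps isomorphically onto $Q[p^n]$, so the extension splits on $p^n$-torsion. Using Cartier duality for $A_n^t$, we get isomorphisms over $K$
$$f_n:P_n[p^n]\simeq X[p^n].$$

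\emph{Step 1: Take a limit.}
Fix a non-principal ultrafilter on the positive integers. Let $k^*$ and $K^*$ be the ultrapowers of $k$ and $K$. The field $k^*$ is algebraically closed, and $K^*$ contains $k^*(S)$.

The sequence $(\phi_n)$ defines a point of $\mathbf M(k^*)$. Let $T\subset\mathbf M$ be the closure of its image, with the reduced structure. Then $k(T)\subset k^*$, and every non-empty open subset of $T$ contains some $\phi_n$. The generic point of $T$ defines an abelian variety $P$ over $k(T)(S)$. For each $m$, the Hopf algebra of $P[p^m]_{K^*}$ is the ultraproduct of those of the $P_n[p^m]$. Hence the $f_n$ give an isomorphism
$$f:P[p^\infty]_{K^*}\simeq X_{K^*}.$$

The field $k^*(S)$ is algebraically closed in $K^*$ (cf.\ \cite{DS}). To see this, note that morphisms $S\to\PP^1$ of bounded degree form a scheme of finite type. So $k^*(S)$ consists of the classes of sequences of functions of bounded degree. The degree of a root of a monic polynomial is at most the sum of the degrees of its coefficients, which proves the claim.

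Let $E$ be the algebraic closure of $k(T)$ in $k^*$. Then $E(S)$ is algebraically closed in $k^*(S)$, hence in $K^*$. By (R), the isomorphism $f$ is defined over $E(S)$.

\emph{Step 2: Specialize.}
Choose $n$ such that $\phi_n$ is a smooth point of $T$. Send a regular system of parameters at this point to algebraically independent elements of $uk[[u]]$. This gives an injective local homomorphism $\CO_{T,\phi_n}\to k[[u]]$, and hence a morphism $\Spec K[[u]]\to M$. Let $Y$ be the resulting $p$-divisible group over $K[[u]]$. Its special fiber is $P_n[p^\infty]$.

Work in an algebraic closure of $\bar K((u))$, and let $L$ be the compositum of $K((u))$ and $\overline{k((u))}$. Every finite extension of $k((u))$ is defined by an Eisenstein polynomial, which remains Eisenstein over $K[[u]]$. Therefore
$$L=K((u))\otimes_{k((u))}\overline{k((u))},$$
and the valuation ring $V$ of $L$ has residue field $K$. Extend $k(T)\subset k((u))$ to an embedding of $E$ in $\overline{k((u))}$. Then $E(S)\subset L$, and $f$ becomes an isomorphism $Y_L\simeq X_L$.

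Both fibers of $Y$ thus have the Newton polygon of $X$. Let $R$ be the perfect closure of $\bar K[[u]]$. By Theorem \ref{oz}(2), there are a $p$-divisible group $Y_0$ over $\bar K$ and isogenies $\psi:Y_{0,R}\to Y_R$ and $\psi':Y_R\to Y_{0,R}$ with $\psi\psi'=p^a$. By (R), the maps $f\psi$ and $\psi'f^{-1}$ are defined over $\bar K$. Hence $p^af$ and $p^af^{-1}$ are defined over $R$.

Choose bases over $K[[u]]$ for the coordinate rings of the torsion subgroups of $Y$ and $X$. The matrix coefficients of $p^af$ and $p^af^{-1}$ lie in $L\cap R\subset V$. Reducing modulo the maximal ideal of $V$, we obtain an isogeny $P_n[p^\infty]\to X$ over $K$.

\emph{Step 3: Count homomorphisms.}
Write $r(Z)=\rank_{\ZZ_p}\Hom_K(Z,H)$. By left exactness,
$$r(A[p^\infty])\leq r(H)+r(Q),\qquad r(A^t[p^\infty])\leq r(H^t)+r(Q^t).$$
By Step 2, the group $(A[p^\infty]\times A^t[p^\infty])^4$ is isogenous to $X$, so both are equalities. The first equality says that the restriction map $\Hom(A[p^\infty],H)\to\End(H)$ has finite cokernel. Hence a nonzero multiple of the identity of $H$ extends to $A[p^\infty]$.
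\end{proof}

\subsubsection*{Proof of Theorem \ref{structure}(4)}

By Lemma \ref{model}(2) and Proposition \ref{split}, the group $H_A$ is a direct factor up to isogeny.

Conversely, let $H$ be a connected direct factor up to isogeny. After an isogeny of $A$, we have $A[p^\infty]=H\times H'$. To prove $H\subset H_A$, it suffices to show that the closures $\CH_n$ of $H[p^n]$ in $\CA^0$ form a $p$-divisible group. This can be checked over each completed local ring $R$ of $S$.

The finite parts of the quasi-finite flat groups $\CA^0[p^n]_R$ form a $p$-divisible group $\CX$ over $R$ \cite[IX, \S2.2]{SGA7}. It contains the finite groups $\CH_{n,R}$. So the projector onto $H$ restricts to an idempotent of the generic fiber of $\CX$, with image $H$. This idempotent extends to $\CX$ by Theorem \ref{dejong}. Its image is a $p$-divisible subgroup whose $p^n$-torsion is $\CH_{n,R}$, as required.

\subsection{Proof of the main theorem}

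\subsubsection*{From (a) to (b)}

Let $A$ have semi-abelian reduction and satisfy (a). The Hodge bundle commutes with base change, so $A_{K\bar k}$ also satisfies (a). Parts (2) and (4) of Theorem \ref{structure} give (b).

\subsubsection*{From (b) to (a)}

Let $A$ be arbitrary and satisfy (b). Let $k_1$ be the perfect closure of $k$. Choose a finite Galois extension $K'$ of $Kk_1$ over which $A$ has everywhere semi-abelian reduction. It is the function field of a projective and smooth curve $S'$ over a finite extension of $k_1$.

The group $H_{A_{K'\bar k}}$ is stable under $\Gal(K'\bar k/K\bar k)$, so it descends to $K\bar k$. By Theorem \ref{structure}(4) and averaging, it is a direct factor up to isogeny over $K\bar k$. It vanishes by (b), and hence $H_{A_{K'}}=0$.

Proposition \ref{process} and Lemma \ref{slopes} give a Galois stable finite connected subgroup $G\subset A_{K'}$ such that $A_{K'}/G$ has an ample Hodge bundle. The group $G$ descends to $Kk_1$. This field is purely inseparable over $K$, so for large $n$ the group $G^{(p^n)}$ descends to a subgroup of $A^{(p^n)}$ over $K$. Let $B$ be the quotient, which is isogenous to $A$.

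The bundle $\OO_{B_{K'}}$ is a Frobenius pull-back of an ample bundle, so it is ample. The N\'eron mapping property gives a map $\OO_{B_{K'}}\to\OO_B|_{S'}$ which is generically an isomorphism. Thus $\OO_B|_{S'}$ is ample, and so is $\OO_B$.

\subsubsection*{Conditions (b) and (c)}

Let $k$ be finite. Lemma \ref{invariance} shows that (b) implies (c). Conversely, assume (c), and choose a finite Galois extension $K'/K$ giving semi-abelian reduction. By Lemma \ref{invariance} and Proposition \ref{finite}, we have $H_{A_{K'}}=0$. So $A_{K'}$ satisfies (a), and therefore (b). Then $A$ satisfies (b). This completes the proof of Theorem \ref{main}.

\subsubsection*{The corollary}

In the setting of Corollary \ref{sha}, take $K'$ as in the last paragraph, and an isogeny $A_{K'}\to B$ with $\OO_B$ ample. For an abelian variety with semi-abelian reduction and an ample Hodge bundle, Yuan \cite[Thm.\ 1.3(2)]{Yua1} proved that $\Sha(B)[F^\infty]$ is killed by a fixed power of Frobenius. So this group has finite exponent. The kernel of $\Sha(A)[F^\infty]\to\Sha(B)[F^\infty]$ is killed by $[K':K]$ times the degree of the isogeny. Hence $\Sha(A)[F^\infty]\subset\Sha(A)[m]$ for some $m\geq1$, and the latter is finite by Milne \cite{Mil}.

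\section{Curves of small genus}

Here we prove Theorem \ref{small}. The reduction of $A$ is arbitrary throughout.

\subsection{Preliminary results}

\subsubsection*{Stationary height}

For $g\leq1$, Frobenius pull-back preserves semistability \cite[Thm.\ 2.1]{MR}. By \cite{Bar}, a nonzero bundle is then ample (resp.\ nef) if and only if $\mu_{\min}>0$ (resp.\ $\mu_{\min}\geq0$). So we can run the original process of \cite[\S2.3]{Yua1} and combine it with Proposition \ref{extract}.

\begin{pro}\label{small process}
If $g\leq1$, then $A$ is isogenous to an abelian variety with a nef Hodge bundle. If moreover $H_A=0$, it is isogenous to one with an ample Hodge bundle.
\end{pro}

\begin{proof}
Put $\CA_0=\CA$. Given $\CA_n$, let $\fh_n$ be the part of the Harder--Narasimhan filtration of $\Lie(\CA_n)$ with non-negative slopes. Every map $F_S^*\fh_n\to\Lie(\CA_n)/\fh_n$ vanishes, so $\fh_n$ is the Lie algebra of a $0$-bounded subgroup $\CN_n\subset\CA_n[F]$. Let $\CA_{n+1}$ be the N\'eron model of $A_n/N_n$. The map $\CA_n/\CN_n\to\CA_{n+1}$ and Lemma \ref{height} give
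$$h(A_{n+1})\leq\deg\OO_{\CA_n/\CN_n}=h(A_n)-(p-1)\deg\fh_n\leq h(A_n).$$
Heights are non-negative integers (see \cite[\S2.3]{Yua1}). After discarding finitely many terms, we may assume that equality always holds. Then $\deg\fh_n=0$, so $\OO_{A_n}$ is nef. Also $\CA_n/\CN_n\to\CA_{n+1}$ is \'etale, hence an open immersion.

It follows that $\ker(\CA_0\to\CA_n)$ is a successive extension of $\CN_0,\dots,\CN_{n-1}$, and is $0$-bounded. If no $\OO_{A_n}$ is ample, then all $\CN_n$ are nonzero, and Proposition \ref{extract} gives $H_{A_0}\neq0$.
\end{proof}

\subsubsection*{The scheme of sections}

The next lemma replaces the isogeny theorems used in \cite[\S2.4]{Yua1}. See \cite{Con} for the $(K/k)$-trace.

\begin{lem}\label{trace}
Let $k$ be algebraically closed. The $(K/k)$-trace of $A$ is nonzero in each of the following cases:
\begin{itemize}
\item[(1)] $k$ has characteristic $p$, and there is a nonzero homomorphism $Y_S\to\CA$ for a connected $p$-divisible group $Y$ over $k$;
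\item[(2)] $k$ has characteristic $0$, and $H^0(S,\Lie(\CA))\neq0$.
\end{itemize}
\end{lem}

\begin{proof}
The N\'eron model is quasi-projective \cite[\S6.4]{BLR}. By the theory of Hilbert schemes, the functor $T\mapsto\CA(S\times_kT)$ is represented by a group scheme $\mathbf G$ locally of finite type over $k$.

In case (1), there is a nonzero homomorphism $Y\to\mathbf G^0$. Since $Y$ is divisible, $\mathbf G^0$ is not finite. In case (2), $\mathbf G$ is smooth with Lie algebra $H^0(S,\Lie(\CA))$. In both cases $P=(\mathbf G^0)_{\rm red}$ is a nonzero smooth connected group.

The evaluation map $P_K\to A$ is injective on $P(k)$, so it is nonzero. A smooth connected affine group has no nonzero homomorphism to $A$. By Chevalley's theorem, the evaluation map factors through an abelian variety defined over $k$.
\end{proof}

\subsection{Proof of Theorem \ref{small}}

\begin{pro}\label{small trace}
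Let $k$ have any characteristic, and let $g\leq1$. Assume that $A$ is not isogenous to an abelian variety with an ample Hodge bundle. Then there is a connected finite \'etale cover $S'\to S_{\bar k}$ such that the $(\bar k(S')/\bar k)$-trace of $A$ is nonzero.
\end{pro}

\begin{proof}
First let $k$ have characteristic $p$. By Proposition \ref{small process}, we have $H_A\neq0$. This persists over $\bar k$, and it is all we use, so assume $k=\bar k$.

\emph{Step 1: Descend the constant field.}
Choose models $S_0$ and $A_0$ over a subfield $k_0\subset k$ which is the perfect closure of a finitely generated field. Since $k/k_0$ is separable, N\'eron models commute with the base change $S\to S_0$ \cite[\S7.2]{BLR}. If $H_{A_0}$ were zero, Proposition \ref{small process} would give (a) for $A_0$, and hence for $A$. This contradicts Corollary \ref{necessary}. So $\CH_{A_0}\neq0$. By the same two results, it has constant Newton polygon.

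\emph{Step 2: Attach a representation.}
Theorem \ref{oz}(1) gives a nonzero connected $p$-divisible group $\CY$ over $S_0$, an isomorphism $\CY\simeq\CY^{(q)}$, and a map $\CY\to\CA_0$ with finite generic kernel. Enlarge $k_0$ so that it contains $\FF_q$.

Vector bundles with an isomorphism to their $q$-Frobenius pull-back form a tensor category equivalent to that of $\FF_q$-local systems \cite[Prop.\ 4.1.1]{Kat}. Apply this to the Hopf algebras $\CO_{\CY[p^n]}$. It follows that $\CY$ is the twist of a connected $p$-divisible group $Y_0$ over $\FF_q$ by a continuous homomorphism
$$\rho:\pi_1(S_0)\lra\Aut(Y_0).$$

\emph{Step 3: Find a fixed vector.}
Let $\pi_1(S_0)$ act on $D=\End(Y_0)\otimes\QQ$ by left multiplication through $\rho$. The geometric fundamental group $\Delta=\pi_1(S)$ is abelian, as $g\leq1$. The finitely many characters of $\Delta$ occurring in $D\otimes_{\QQ_p}\overline\QQ_p$ are permuted by $\Gal(\bar k_0/k_0)$. They therefore factor through the coinvariants of $\Delta$ under an open subgroup of this Galois group. By Katz--Lang \cite{KL}, such coinvariants are finite for a smooth and proper variety over a finitely generated field. Passing to the perfect closure does not change them.

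Thus an open subgroup $\Delta'\subset\Delta$ acts unipotently on $D$, and fixes some nonzero $u\in\End(Y_0)$. On the corresponding cover $S'$, the element $u$ defines a nonzero map $(Y_0)_{S'}\to\CY_{S'}$. Its composite with $\CY_{S'}\to\CA_{S'}$ is nonzero, and Lemma \ref{trace}(1) applies.

Now let $k$ have characteristic $0$. By Lemma \ref{trace}(2), it suffices to find an \'etale cover on which $\Lie(\CA)$ has a nonzero section. For $g=0$, the splitting of bundles on $\PP^1$ gives such a section on $S_{\bar k}$.

For $g=1$, we may assume $k=\mathbb C$. Write $A$ as an isogeny factor of the Jacobian of a pointed curve over $K$, with minimal regular model $\pi:Z\to S$. Then $\OO_A$ is a direct summand of $\pi_*\omega_{Z/S}$ by \cite[\S9.5, Thm.\ 4]{BLR}. Over a base of genus one, the latter is a direct sum of an ample bundle and torsion line bundles, by theorems of Fujita and Deligne; see \cite{CD}. Since $\OO_A$ is not ample, the Krull--Schmidt theorem shows that it has a torsion line bundle as a direct summand. An \'etale cover trivializes this summand.
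\end{proof}

\subsubsection*{Parts (1) and (2)}

We use induction on $\dim A$, and may assume that Proposition \ref{small trace} applies. By Poincar\'e reducibility, it suffices to find a nonzero constant (resp.\ isotrivial) abelian scheme whose generic fiber maps to $A$ with finite kernel. Recall that the trace map has finite kernel and commutes with extension of the constant field \cite[Thms.\ 6.4, 6.6]{Con}.

If $g=0$, then $S'=S_{\bar k}$, and we take the $(K/k)$-trace.

If $g=1$, descend $S'$ to a finite separable extension of $k$ and take a Galois closure. This gives a connected Galois \'etale cover $S''\to S$ over which $A$ has a nonzero trace $T$, taken with respect to the constant field of $S''$. By the universal property of the trace, the Galois group acts on $T_{S''}$ compatibly with its map to $\CA_{S''}$. Galois descent gives the required isotrivial abelian scheme over $S$.

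\subsubsection*{Part (3)}

Let $g\geq1$. Choose a connected Galois \'etale cover $S'\to S$ which is not an extension of constants, and an elliptic curve $E$ over $k$. Let $A$ be the generic fiber of the Weil restriction $\mathrm{Res}_{S'/S}(E_{S'})$.

Suppose that $A$ is isogenous to $B\times C_K$. The geometric $\ell$-adic monodromy of $A$ is nontrivial, so $B\neq0$. Over $S'$, the variety $A$ becomes a power of $E$, so there is a nonzero homomorphism $E_{S'}\to\CB_{S'}$. In characteristic $0$, it gives a nonzero map $\OO_B|_{S'}\to\CO_{S'}$. In characteristic $p$, it is nonzero on the connected part of $E[p^\infty]$, and Corollary \ref{necessary} applies over $S'$. In both cases $\OO_B$ is not ample.

\section{Examples}

We prove Proposition \ref{examples}. Let $k=\overline\FF_p$, and fix $N\geq3$ prime to $p$.

\subsection{Hyperelliptic curves}

Consider the moduli scheme of principally polarized abelian threefolds with level $N$ structure. Its locus of $p$-rank $0$ is projective of pure dimension $3$ \cite{Oor,Kob}, and its supersingular locus has dimension $2$ \cite{LO}. Take a curve in the former which meets the latter without being contained in it, and normalize. We obtain an abelian scheme $\CA_0\to S_0$ of $p$-rank $0$, with generic slopes $1/3$ and $2/3$, and with a supersingular fiber.

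Let $p\geq5$, and let $S$ be hyperelliptic of genus at least $2$. By Bogomolov--Tschinkel \cite{BT}, every projective curve over $k$ is dominated by a finite \'etale cover of $S$. Choose such a cover $S'$ dominating $S_0$, and put
$$\CA=\mathrm{Res}_{S'/S}(\CA_0\times_{S_0}S').$$
This is an abelian scheme of $p$-rank $0$, so $\CH_A=\CA[p^\infty]$. The slope $1/2$ occurs in some fiber but not in the generic fiber. Theorem \ref{structure}(3) gives Proposition \ref{examples}(1).

\subsection{Quadratic twists}

Let $p$ be odd. On any curve $S$, choose a double cover $\pi:S'\to S$ branched at exactly two points, with involution $\sigma$. Then $\pi_*\CO_{S'}=\CO_S\oplus\CL^{-1}$ with $\deg\CL=1$.

For an abelian scheme $\CB$ over $S$, let $B^\chi$ be the corresponding quadratic twist of $B$. The scheme $\mathrm{Res}_{S'/S}(\CB_{S'})$ is a N\'eron model \cite[\S7.6]{BLR}, with Lie algebra $\Lie(\CB)\otimes\pi_*\CO_{S'}$. Its generic fiber is related to $B\times B^\chi$ by an isogeny of $2$-power degree. Isogenies of degree prime to $p$ preserve Hodge bundles, so taking anti-invariants gives
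$$\OO_{B^\chi}\simeq\OO_B\otimes\CL.$$
For a constant supersingular elliptic curve $B$ over $k(t)$, this bundle is ample, while $B^\chi[p^\infty]$ is connected. This proves Proposition \ref{examples}(2).

For (3), let $M^*$ be the minimal compactification of the moduli scheme of principally polarized abelian varieties of dimension $24$ with level $N$ structure. Its supersingular locus $Z$ is closed. Fix $m\geq1$ such that $Z$ is cut out by sections of $\lambda^m$. Pull $\CA_0$ back to a cover $S$ of $S_0$ of large degree, \'etale over a supersingular point. This gives an abelian scheme $\CA\to S$ with $r>8mp^{12}$ supersingular fibers. We show that $A^\chi$ has the required properties.

A homomorphism from a $p$-divisible group $\CH$ over $S$ to the N\'eron model of $A^\chi$ induces $f:\CH_{S'}\to\CA_{S'}[p^\infty]$ with $\sigma^*f=-f$. So $f$ vanishes on the fiber at a ramification point. By the rigidity of homomorphisms of $p$-divisible groups, $f=0$. Hence $H_{A^\chi}=0$.

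Every abelian variety isogenous to $A^\chi$ has the form $B^\chi$ with $B$ isogenous to $A$. Suppose that $\OO_B\otimes\CL$ is nef. After an isogeny of degree prime to $p$, we may assume that $B[N]$ is constant. Then $(B\times B^t)^4$ defines a morphism $S\to M^*$ of degree $8h(B)$. It sends $r$ closed points, but not the generic point, into $Z$. Therefore
$$r\leq8m\,h(B).$$

On the other hand, let $\CJ$ be the augmentation ideal of $\CB[p]$. It has rank $p^6-1$, and degree $0$ by Lemma \ref{height}. The sheaf $(\CJ^i/\CJ^{i+1})\otimes\CL^i$ is a quotient of the nef bundle $\mathrm{Sym}^i(\OO_B\otimes\CL)$, and it vanishes for $i\geq p^6$. Thus
$$0=\deg\CJ\geq h(B)-\sum_{i\geq2}i\cdot\rank(\CJ^i/\CJ^{i+1})\geq h(B)-p^{12}.$$
This gives $r\leq8mp^{12}$, a contradiction. Proposition \ref{examples}(3) follows.

\end{document}
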